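\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}{Construction}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bmm}{\boldsymbol{m}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
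\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\der}{\Longrightarrow}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\suf}{suf}

\begin{document}

\title{The Optimal Rate of Codes that Correct Arbitrary Backtracking in Nanopore Sequencing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nanopore sequencer scans a $q$-ary strand of length $n$ through a window of length $\ell$. Whenever the strand slips back, a stretch of reads is duplicated in tandem. Earlier codes for this channel assume that all duplications have one prescribed length. We allow any number of duplications, of any lengths up to $K\leq\infty$, nested in any way. Let $h=\log_2\min(n,K)$ and $\beta=(q-1)q^{\ell-1}$, and let $\ell\to\infty$. When each read is the $\ell$-mer in the window, we prove that the optimal redundancy is $(1+o(1))\,n\ln\frac{\beta}{\beta-h}/\ln h$ for all $\ell^3\leq h\leq\beta-1$, and that the rate vanishes for larger $h$. Hence a window of length $\log_q\log_2 n+O(1)$ is necessary and sufficient for correcting unrestricted backtracking at a rate tending to $1$. When each read is only the composition of the window and $q\geq3$, we prove a sharp threshold between positive and vanishing rate at $h\sim\binom{\ell+q-1}{q-1}$.
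\end{abstract}

\begin{IEEEkeywords}
Nanopore sequencing, tandem duplication, zero-error capacity, de Bruijn graph, free band
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{D}{NA} is a dense and durable medium for archiving data~\cite{church}, and nanopore sequencing is an inexpensive way of reading it. The strand is drawn through a pore that senses $\ell$ consecutive bases at a time. Its motion is not fully controlled: the strand may slip backwards, and part of it is then read again~\cite{laszlo}. Such \emph{backtracking} appears as a tandem duplication in the sequence of reads.

Two idealized readouts are common. In the first, each read is the $\ell$-mer occupying the pore~\cite{mao}. Codes for it correct sticky insertions and bursts of deletions~\cite{chee}, or a constant number of deletions or edits~\cite{xie,yege}. In the second, each read is only the composition of that $\ell$-mer~\cite{banerjee}. Yu, Ye and Schwartz~\cite{yys} studied backtracking in the second model, under the assumption that every slip has the same known length. This assumption turns a duplication into an insertion of zeros in a discrete derivative, on which their analysis rests.

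Much less is known when the lengths vary, even for $\ell=1$. Codes correcting any number of duplications of length at most $K$ were given for $K\leq3$ in~\cite{jain}, the zero-error problem for $K=3$ was settled in~\cite{kovacevic}, and codes for $K\leq 9$ appear in~\cite{zeraatpisheh}. Larger $K$ has been treated by limiting how the errors interact: the duplications are disjoint or share one length in~\cite{yuschwartz}, and there is only one in~\cite{goshkoder}.

In this paper we remove these restrictions from the nanopore channel. The read vector may undergo any number of duplications, of any lengths up to $K$, and later duplications may act on the results of earlier ones. We also allow $K=\infty$. A natural defense, in the spirit of~\cite{chee}, is to keep nearby reads distinct, so that every repetition exposes an error. It cannot work once $K$ exceeds the number of possible reads. The true limit turns out to be exponentially larger.

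Our main result is the exact asymptotic redundancy of optimal codes in the $\ell$-mer model. Write $h=\log_2\min(n,K)$ and $\beta=(q-1)q^{\ell-1}$. As $\ell\to\infty$, the optimal rate $R$ satisfies
\[
1-R=(1+o(1))\,\frac{\ln\beta-\ln(\beta-h)}{\ln h}\qquad\text{for }\ell^3\leq h\leq\beta-1,
\]
and $R\to0$ for larger $h$ (Theorem~\ref{th:main}). Thus slips whose length is doubly exponential in $\ell$ can be corrected at almost no cost in rate. For instance, with $q=4$ and $\ell=9$, any number of duplications of length up to $2^{1000}$ can be corrected at an asymptotic rate above $0.98$. In the composition model of~\cite{yys}, we find the sharp threshold for a positive rate for every $q\geq3$ (Theorem~\ref{th:comp}). For DNA the rate below it is at least $1/2-o(1)$, although we do not determine its exact value. Table~\ref{tab:summary} collects the results.

In place of the derivative we use the free band, whose structure was found by Green and Rees~\cite{greenrees}. Our codes protect data by nested markers, arranged as in Zimin words~\cite{zimin}. The difficulty is that reads cannot be placed at will, since consecutive windows overlap. We show that in the $\ell$-mer model, each doubling of the protected length uses up one independent cycle of the de Bruijn graph. We then determine, asymptotically, the largest entropy of a subgraph that has given up a prescribed number of independent cycles.

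Section~\ref{sec:prelim} sets up the notation, and Section~\ref{sec:conf} relates confusability to the free band. Sections~\ref{sec:mer} and~\ref{sec:comp} treat $\ell$-mers and compositions, respectively. Section~\ref{sec:conc} lists open questions.

\begin{table}[t]
\caption{The optimal rate for any number of tandem duplications of length at most $K$, as $\ell\to\infty$. Here $h=\log_2\min(n,K)$, $\beta=(q-1)q^{\ell-1}$, and $Q$ is the number of full reads}
\label{tab:summary}
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|l|l|l}
\hline\hline
Reads & Range & Rate & Reference\\
\hline\hline
$\ell$-mers & $\ell^3\leq h=o(\beta)$ & $1-(1+o(1))\frac{h}{\beta\ln h}$ & Theorem~\ref{th:main}\\
& $h=\kappa\beta$, \ $0<\kappa<1$ & $1-(1+o(1))\frac1\ell\log_q\frac{1}{1-\kappa}$ & \\
& $h=\beta-\beta^{\theta}$, \ $0<\theta<1$ & $\theta+o(1)$ & \\
& $h\geq\beta$ & $o(1)$ & \\
\hline
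Compositions, $q\geq3$ & $2\log_2\ell\leq h\leq(1-\epsilon)Q$ & $\geq\frac12\log_q\lfloor q^2/4\rfloor-o(1)$ & Theorem~\ref{th:comp}\\
& $h\geq Q+3\log_2Q$ & $o(1)$ & \\
\hline
Compositions, $q=2$ & $h\geq4\log_2\ell$ & $o(1)$ & Remark~\ref{rem:binary}\\
\hline\hline
\end{tabular}
\end{table}

\section{Preliminaries}
\label{sec:prelim}

Let $\Z_q\eqdef\{0,1,\dots,q-1\}$, $q\geq2$. Sequences are written in bold, and a \emph{factor} is a contiguous subsequence. Let $n\geq\ell\geq2$. For $\bx\in\Z_q^n$ we write $\bx[i,j]=x_i\cdots x_j$, omitting positions outside $\{1,\dots,n\}$. The \emph{composition} $c(\bx)$ is the multiset of letters of $\bx$. The \emph{$\ell$-mer vector} and the \emph{$\ell$-read vector} of $\bx$ are
\[
\cM_\ell(\bx)\eqdef\big(\bx[i-\ell+1,i]\big)_{i=1}^{n+\ell-1},
\qquad
\cR_\ell(\bx)\eqdef\big(c(\bx[i-\ell+1,i])\big)_{i=1}^{n+\ell-1}.
\]
We call either one a \emph{read vector}, and regard its entries, the \emph{reads}, as letters. The reads with $\ell\leq i\leq n$ are \emph{full}. The number of possible full reads is denoted by $Q$. It is $q^\ell$ for $\cM_\ell$ and $\binom{\ell+q-1}{q-1}$ for $\cR_\ell$.

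A \emph{tandem duplication} of length $|\bv|$ changes $\bu\bv\by$ into $\bu\bv\bv\by$. We write $\bw\der_K\bw'$, and call $\bw'$ a \emph{$K$-descendant} of $\bw$, if $\bw'$ arises from $\bw$ by zero or more successive duplications, each of length at most $K$.

\begin{definition}
Let $K$ be a positive integer or $\infty$. A code $\cC\subseteq\Z_q^n$ is \emph{$K$-correcting} if no two distinct codewords have read vectors with a common $K$-descendant. Its \emph{rate} is $\frac1n\log_q|\cC|$ and its \emph{redundancy} is $n-\log_q|\cC|$. The largest rate of such a code is $R_{\cM}(n,\ell,K)$ or $R_{\cR}(n,\ell,K)$, according to the read vector used.
\end{definition}

Throughout,
\[
h\eqdef\log_2\min(n,K).
\]
In asymptotic statements $q$ is fixed, $\ell\to\infty$, and the estimates are uniform over all $n$ and $K$ in the stated range. In particular they apply to the zero-error capacity, for which $n\to\infty$ first.

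Let $\sim$ be the equivalence relation generated by $\bu\bv\by\sim\bu\bv\bv\by$. It respects concatenation, and its classes form the \emph{free band} (with an identity). A sequence is equivalent to all its descendants. For a letter $a$, let $\pre_a(\bw)$ and $\suf_a(\bw)$ be the longest prefix and the longest suffix of $\bw$ that avoid $a$.

\begin{lemma}
\label{lem:cut}
If $\bw\sim\bw'$, then the two sequences have the same letters, in the same order of first appearance and in the same order of last appearance. Moreover, $\pre_a(\bw)\sim\pre_a(\bw')$ and $\suf_a(\bw)\sim\suf_a(\bw')$ for every letter $a$.
\end{lemma}
\begin{IEEEproof}
It suffices to consider $\bw=\bu\bv\by$ and $\bw'=\bu\bv\bv\by$. The second copy of $\bv$ contains no first appearance. If $a$ occurs in $\bu\bv$, the two prefixes are equal. Otherwise they are $\bu\bv\pre_a(\by)$ and $\bu\bv\bv\pre_a(\by)$. The remaining claims are mirror images of these.
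\end{IEEEproof}

For a non-empty $\bw$, let $a$ be the last letter to make its first appearance, and let $b$ be the first letter to make its last appearance. We call $(\pre_a(\bw),a,b,\suf_b(\bw))$ the \emph{frame} of $\bw$.

\begin{lemma}[{\cite{greenrees}, see \cite[Section 2.4]{lothaire}}]
\label{lem:gr}
If $\bw$ has frame $(\bp,a,b,\bs)$, then $\bw\sim\bp\,ab\,\bs$.
\end{lemma}

\begin{example}
Both $321$ and $3212321$ have frame $(32,1,3,21)$. They are therefore equivalent, although neither contains a square.
\end{example}

We need a version of Lemma~\ref{lem:gr} that does not increase the length.

\begin{corollary}
\label{cor:split}
Every non-empty $\bw$ is equivalent to a sequence $\bp\bc\bs$ of length at most $|\bw|$, where $|\bc|\leq2$, and each of $\bp,\bs$ is a factor of $\bw$ that misses some letter of $\bw$.
\end{corollary}
\begin{IEEEproof}
Let $(\bp,a,b,\bs)$ be the frame. If the first $a$ strictly precedes the last $b$, use Lemma~\ref{lem:gr}. Otherwise $\bw=\bp a\bs'$, where $\bs'$ avoids $b$.
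\end{IEEEproof}

\section{Confusability under Duplications of Varying Length}
\label{sec:conf}

This section reduces the coding problem, in both models, to counting classes of $\sim$. Duplication of unrestricted length is confluent, as shown in the formal development accompanying~\cite{furer}. We need a version with a bound on the duplication lengths. We start with a quantitative form of a step in the proof of Lemma~\ref{lem:gr}.

\begin{lemma}
\label{lem:write}
Suppose every letter of $\by$ occurs in $\bu$, and let $K=|\bu|+|\by|$. Then $\bu\der_K\bu\by\bv$ and $\bu\der_K\bv'\by\bu$ for some $\bv,\bv'$ of length at most $K|\by|$.
\end{lemma}
\begin{IEEEproof}
Suppose the current sequence begins with $\bu y_1\cdots y_{i-1}$. This prefix has a suffix that starts with $y_i$. Duplicating that suffix gives a sequence that begins with $\bu y_1\cdots y_i$. Do this for $i=1,\dots,|\by|$. The second claim is symmetric.
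\end{IEEEproof}

\begin{theorem}
\label{th:conf}
Let $\bw_1,\bw_2$ be equivalent sequences of length at most $L$, with $d$ distinct letters. Then they have a common $8dL$-descendant.
\end{theorem}
\begin{IEEEproof}
We use induction on $d$, the case $d=0$ being trivial, and write $\der$ for $\der_{8dL}$. By Lemma~\ref{lem:cut}, the frames are $(\bp_i,a,b,\bs_i)$ with $\bp_1\sim\bp_2$ and $\bs_1\sim\bs_2$. By induction, each of these two pairs has a common descendant.

Let $\be$ list the $d$ letters once each. Duplicate all of $\bw_i$, and then apply Lemma~\ref{lem:write}, with $\by=\be$, to the prefix $\bp_ia$ of the first copy and the suffix $b\bs_i$ of the second. This gives
\[
\bw_i\der\bp_ia\,\bx_i\,b\bs_i,
\]
where $\bx_i$ begins and ends with $\be$, and $|\bx_i|\leq2L+2d+2d(L+d)\leq8dL$. It remains to find a common descendant of $\bx_1$ and $\bx_2$.

By Lemma~\ref{lem:write}, $\be\der\bx_i\bv_i$ for some $\bv_i$. Put $\bz_i=\bx_i\bx_i\bv_i$. Then $\be\der\bx_i\bv_i\der\bz_i$, and also $\bx_i\der\bx_i\be\der\bz_i$. Hence
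\[
\bx_1\der\bx_1\be\der\bz_1\bz_2\qquad\text{and}\qquad\bx_2\der\be\bx_2\der\bz_1\bz_2,
\]
as required.
\end{IEEEproof}

Let $N(L)$ be the number of classes of $\sim$ that contain a sequence of $L$ consecutive full reads of some strand.

\begin{corollary}
\label{cor:upper}
If $1\leq L\leq K/(8Q)$, then every $K$-correcting code has rate at most
\[
\frac{\log_qN(L)}{L}+\frac{L+2\ell}{n}.
\]
\end{corollary}
\begin{IEEEproof}
Cut the full reads of a codeword into at most $n/L$ segments of length $L$ and a shorter remainder. The remainder and the reads that are not full are determined by the letters in at most $L+2\ell$ fixed positions. If two codewords agree in these positions and have equivalent segments, then their read vectors have a common $K$-descendant, by Theorem~\ref{th:conf}. Thus $|\cC|\leq q^{L+2\ell}N(L)^{n/L}$.
\end{IEEEproof}

For the opposite direction, let $\sigma$ and $\sigma'$ be the reads of the constant windows $(q-1)^\ell$ and $(q-2)^\ell$. We call them \emph{separators}.

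\begin{definition}
A \emph{block family} of length $b$ is a set $\cB\subseteq\Z_q^b$ with two properties. The full reads of each member have the form $\sigma\bw\sigma'$, where the \emph{interior} $\bw$ contains no separator. Distinct members have inequivalent interiors.
\end{definition}

\begin{construction}
\label{con:outer}
Let $\cB$ be a block family of length $b$, and let $mb\leq n$. To form a codeword, concatenate $m$ members of $\cB$, exchanging the letters $q-1$ and $q-2$ in every second one. Then repeat the last letter until the length is $n$.
\end{construction}

\begin{lemma}
\label{lem:outer}
If $m=1$ or $b\geq K+\ell+1$, then Construction~\ref{con:outer} gives a $K$-correcting code of size $|\cB|^m$.
\end{lemma}
\begin{IEEEproof}
Call a separator-free factor a \emph{gap} if its two neighbors are different separators. Exchanging the two letters renames the reads and swaps $\sigma$ with $\sigma'$. So the read vector of a codeword has exactly $m$ gaps, and their classes determine the codeword. If $m=1$, the gap is obtained by applying $\pre_{\sigma'}$ and then $\suf_\sigma$, and Lemma~\ref{lem:cut} finishes the proof.

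Otherwise every gap has length at least $K$. We show that a duplication keeps the number of gaps and replaces each gap by a descendant of itself. The duplicated factor $\bv$ is too short to contain both separators. If it contains neither, then it lies inside a gap or affects no gap. If $\bv=\bv'\sigma\bv''$, then the duplication replaces this $\sigma$ by $\sigma\bv''\bv'\sigma$, which neither creates nor changes a gap. The same holds for $\sigma'$. Hence any $K$-descendant determines the classes of the $m$ gaps.
\end{IEEEproof}

In the asymptotic results we take
\begin{equation}
\label{eq:B}
m\eqdef\max\big(1,\lfloor n/(4K)\rfloor\big),\qquad B\eqdef n/m,\qquad\text{so that}\qquad 2^h\leq B\leq2^{h+3}.
\end{equation}
If $m\geq2$ then $B\geq4K$. Therefore, provided $B\geq4\ell+4$, any block family $\cB$ of length between $B/2$ and $B$ yields a $K$-correcting code of rate $\frac1B\log_q|\cB|$.

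\section{Correcting Duplications in $\ell$-mer Vectors}
\label{sec:mer}

In this section $Q=q^\ell$. The \emph{de Bruijn graph} $G$ has vertex set $\Z_q^{\ell-1}$ and edge set $\Z_q^\ell$, each edge leading from its prefix to its suffix. We write walks as sequences of edges, so the sequences of consecutive full reads are exactly the walks in $G$. Define
\[
\beta\eqdef|E(G)|-|V(G)|=(q-1)q^{\ell-1},
\qquad
\Delta(h)\eqdef
\begin{cases}
\dfrac{\ln\beta-\ln(\beta-h)}{\ln h}&\text{if }h\leq\beta-1,\\[2mm]
1&\text{otherwise.}
\end{cases}
\]

\begin{theorem}
\label{th:main}
Let $q\geq2$. If $h\geq\ell^3$, then
\[
1-R_{\cM}(n,\ell,K)=(1+o(1))\,\Delta(h).
\]
\end{theorem}

We use the following elementary estimates for $h\geq\ell^3$:
\begin{equation}
\label{eq:delta}
\Delta(h)\leq1+o(1),\qquad\Delta(h-O(\ell))=(1+o(1))\Delta(h),\qquad\ell^2/Q=o(\Delta(h)).
\end{equation}
The first is immediate. The second is checked separately for $h\leq\beta/2$, for $\beta/2<h\leq\beta-\ell^2$, and for $h>\beta-\ell^2$, where both sides are $1+o(1)$. The third holds because $\Delta(h)\geq h/(\beta\ln h)$ for $h\leq\beta-1$.

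We prove the upper bound on the rate first. For an integer $1\leq g\leq\beta$, call a subgraph $S$ of $G$ \emph{$g$-deficient} if it is strongly connected, has an edge, and satisfies $|E(S)|-|V(S)|\leq\beta-g$. The next lemma shows that all the information in a long walk is carried by deficient subgraphs.

\begin{lemma}
\label{lem:pieces}
Every walk $\bw$ in $G$ is equivalent to a sequence of length at most $|\bw|$ that is a concatenation of at most $2^{g+1}Q$ pieces, each a single edge or a walk in a $g$-deficient subgraph.
\end{lemma}
\begin{IEEEproof}
Let $\rho(\bw)$ be the dimension of the cycle space of the subgraph traced by $\bw$, which is $|E|-|V|+1$. This dimension is monotone under inclusion and additive over vertex-disjoint subgraphs. It drops when an edge is removed from a strongly connected graph. Put $\rho_0=\beta+1-g>0$.

We process $\bw$ recursively. A walk never returns to a strong component of its subgraph after leaving it. Thus $\bw=\bw_0e_1\bw_1\cdots e_k\bw_k$, where each $\bw_i$ traces one strong component and the $e_i$ are edges. Since $G$ has $Q/q$ vertices, $2k+1\leq Q-1$. The edges $e_i$, and the non-empty $\bw_i$ with $\rho(\bw_i)\leq\rho_0$, become pieces. Each $\bw_i$ with $\rho(\bw_i)>\rho_0$ is \emph{split}, that is, replaced by $\bp\bc\bs$ as in Corollary~\ref{cor:split}. The letters of $\bc$ become pieces, and the walks $\bp$ and $\bs$ are processed in turn. Both miss an edge of $\bw_i$, so $\rho(\bp),\rho(\bs)\leq\rho(\bw_i)-1$.

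We claim that if $\rho(\bw)\leq\rho_0+j$, then at most $2^j-1$ splits occur in total. Write $\rho(\bw_i)=\rho_0+j_i$ for the $\bw_i$ that are split. Then $j_i\geq1$ and $\sum j_i\leq j$. By induction on $j$, the number of splits is at most
\[
\sum_i\big(1+2(2^{j_i-1}-1)\big)=\sum_i(2^{j_i}-1)\leq2^j-1.
\]
Every walk has $\rho(\bw)\leq\rho_0+g$, so there are $t\leq2^g-1$ splits. The number of pieces is at most $(2t+1)(Q-1)+2t\leq2^{g+1}Q$.
\end{IEEEproof}

\begin{lemma}
\label{lem:entropy}
A $g$-deficient subgraph $S$ has at most $Q^2\Lambda^j$ walks of length $j$, for each of the following values of $\Lambda\in[1,q]$:
\begin{enumerate}
\item the root of $(\Lambda-1)\Lambda^{\ell-1}=\beta-g$;
\item if $g\leq\beta/\ell^2$, the number $q(1+\ell^2\nu)^{-1/(\ell^2+\ell-1)}$, where $\nu=g/(\beta\log_qg+3Q)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $A_j$ count the sequences in $\Z_q^j$ all of whose factors of length $\ell$ are edges of $S$. There are $A_{j+\ell-1}$ walks of length $j\geq1$, so it suffices to prove $A_j\leq Q\Lambda^j$.

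\textbf{Part 1:} Mark one incoming edge at each vertex of $S$. At most $\beta-g$ edges are unmarked. If the first window of a sequence is a marked edge, then the first letter is determined by the following ones. Hence
\[
A_j\leq A_{j-1}+(\beta-g)A_{j-\ell}\qquad\text{for }j\geq\ell.
\]
Since $A_j\leq Q$ for $j<\ell$, the bound follows by induction.

\textbf{Part 2:} For a vertex $v$ of $G$, let $d(v)$ be its out-degree in $S$ if $v\in V(S)$, and let $d(v)=1$ otherwise. Then $d(v)\geq1$ and $\sum_v(d(v)-1)\leq\beta-g$, so $\sum_v(q-d(v))\geq g$. We can therefore choose a set $F$ of exactly $g$ edges outside $S$, at most $q-1$ of which leave any one vertex.

Draw $\ell^2+\ell-1$ letters independently and uniformly, and let $X$ count how many of the $\ell^2$ windows lie in $F$. Then $\mathbb{E}X=\ell^2g/Q$. Condition on all letters up to the end of the first window in $F$. The window $j$ steps later lies in $F$ with probability at most $1-1/q$, because its last letter is uniform given the others. This probability is also at most $gq^{-\min(j,\ell)}$, because its last $\min(j,\ell)$ letters are fresh. Using the first bound for $j\leq\lceil\log_qg\rceil$ and the second afterwards, we obtain
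\[
\mathbb{E}[X\mid X\geq1]\leq\gamma+\frac{\ell^2g}{Q},\qquad\text{where }\gamma=\Big(1-\frac1q\Big)\log_qg+3.
\]
As $\nu=g/(Q\gamma)$, it follows that
\[
\Pr(X=0)=1-\frac{\mathbb{E}X}{\mathbb{E}[X\mid X\geq1]}\leq\frac1{1+\ell^2\nu}.
\]
Cut a sequence into disjoint segments of length $\ell^2+\ell-1$. Since $\ell^2\nu\leq1$, we get $A_j\leq q^j(1+\ell^2\nu)^{-\lfloor j/(\ell^2+\ell-1)\rfloor}\leq2\Lambda^j$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the upper bound on the rate in Theorem~\ref{th:main}]
Let
\[
h'=\min(h,2Q),\qquad L=\big\lfloor2^{h'}/(8Q^2)\big\rfloor,\qquad g=\min\big(\beta,\lfloor h'-7\log_2Q\rfloor\big).
\]
By~\eqref{eq:delta}, $\Delta(g)=(1+o(1))\Delta(h)$. By Lemma~\ref{lem:pieces}, every class counted by $N(L)$ has a representative made of $2^{g+1}Q=O(L/Q^4)$ pieces, possibly empty, of total length at most $L$. For each piece there are $2^{O(Q)}$ choices of its length and of the subgraph or single edge that it uses. Given these choices, Lemma~\ref{lem:entropy} bounds the number of walks, so
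\[
N(L)\leq2^{O(L/Q^3)}\Lambda^L.
\]
Corollary~\ref{cor:upper} now gives $1-R_{\cM}\geq1-\log_q\Lambda-O(Q^{-2})$. By~\eqref{eq:delta}, it remains to show that $1-\log_q\Lambda\geq(1-o(1))\Delta(g)$.

\textbf{Case 1:} $g\leq\beta/\ell^2$. Use the second value of $\Lambda$. Here $\ell^2\nu\leq1/\log_qg\to0$, so
\[
1-\log_q\Lambda=(1+o(1))\frac{\nu}{\ln q}=(1+o(1))\frac{g}{\beta\ln g}=(1+o(1))\Delta(g).
\]

\textbf{Case 2:} $g>\beta/\ell^2$. Use the first value of $\Lambda$. If $\Lambda\leq1+\ell^{-1/2}$, then $1-\log_q\Lambda=1-o(1)$ and we are done. Otherwise $g\leq\beta-1$. Writing $\Lambda=qe^{-\mu}$, we have
\[
\ln\frac{\beta}{\beta-g}=\mu(\ell-1)+\ln\frac{q-1}{\Lambda-1}\leq\mu\ell+\frac{q-\Lambda}{\Lambda-1}\leq\mu\big(\ell+q\sqrt\ell\big).
\]
Dividing by $\ln g=(1-o(1))\ell\ln q$ gives $\Delta(g)\leq(1+o(1))\mu/\ln q=(1+o(1))(1-\log_q\Lambda)$.
\end{IEEEproof}

We turn to the construction. It has three steps: we choose a subgraph that asymptotically meets Lemma~\ref{lem:entropy}, find many short inequivalent walks in it, and use the rest of $G$ to keep exponentially many such walks apart.

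The subgraph comes from R\'enyi's expansions in a real base $1<\lambda\leq q$~\cite{renyi}. Let $f(\xi)=\lambda\xi\bmod1$. The $i$th \emph{digit} of $\xi\in[0,1)$ is $\lfloor\lambda f^{i-1}(\xi)\rfloor\in\Z_q$. Let $\cL_j$ be the set of sequences that occur as the first $j$ digits of some $\xi$, and let $\cL=\bigcup_j\cL_j$. Fix an integer $k\geq0$ and put
\[
C\eqdef\Big(\frac q\lambda\Big)^k+\frac{\lambda^{-k}}{\lambda-1}.
\]

\begin{lemma}
\label{lem:renyi}
The set $\cL$ is closed under taking factors and under adding a $0$ at either end. Moreover, $\lambda^j\leq|\cL_j|\leq C\lambda^j$ for all $j$.
\end{lemma}
\begin{IEEEproof}
Applying $f$ removes the first digit, and dividing by $\lambda$ prepends a $0$. If $\xi$ has first digits $x_1\cdots x_j$, then $\xi_0=\sum_{i\leq j}x_i\lambda^{-i}$ has digits $x_1\cdots x_j00\cdots$, and $\xi\in[\xi_0,\xi_0+\lambda^{-j})$. This proves the closure properties and the lower bound.

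Let $C_j=\max_{i\leq j}|\cL_i|\lambda^{-i}$. We claim that for $0\leq y\leq1$ and $i\leq j+1$, the points of $[0,y)$ produce at most $C_j\lambda^iy+1$ sequences of $i$ digits. This is clear for $i=0$. For $i\geq1$, each first digit below $\lfloor\lambda y\rfloor$ has at most $C_j\lambda^{i-1}$ continuations. The points with first digit $\lfloor\lambda y\rfloor$ are mapped by $f$ into $[0,\lambda y-\lfloor\lambda y\rfloor)$, and the claim follows by induction on $i$. Taking $y=1$ gives $C_{j+1}\leq C_j+\lambda^{-j-1}$. Since $C_k\leq(q/\lambda)^k$, we get $C_j\leq C$ for all $j$.
\end{IEEEproof}

The two separators are loops of $G$. Let $G'$ be $G$ without them, and let $H_0$ be the subgraph of $G'$ with vertex set $\cL_{\ell-1}$ and edge set $\cL_\ell\setminus\{\sigma,\sigma'\}$. By Lemma~\ref{lem:renyi}, any vertex of $H_0$ can reach any other through $0^{\ell-1}$, in at most $2\ell-2$ steps.

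Following~\cite{even}, call a sequence \emph{conflict-free} if each of its non-empty factors has a letter that occurs exactly once in that factor.

\begin{lemma}
\label{lem:cf}
Equivalent conflict-free sequences are equal.
\end{lemma}
\begin{IEEEproof}
We use induction on the number of letters. Let $\bw\sim\bw'$ be non-empty and conflict-free, with $|\bw|\geq|\bw'|$. Write $\bw=\bu a\bv$, where $a$ occurs once. By Lemma~\ref{lem:cut} and induction, $\pre_a(\bw')=\bu$ and $\suf_a(\bw')=\bv$. As $a$ occurs in $\bw'$ and $|\bw'|\leq|\bw|$, this forces $\bw'=\bu a\bv$.
\end{IEEEproof}

\begin{lemma}
\label{lem:leaf}
Suppose that the integer $L\geq2\ell$ satisfies
\begin{equation}
\label{eq:L}
C^2\lambda^{-\ell}L(7+2\ln L)\leq\tfrac12.
\end{equation}
Then for any vertices $s,t$ of $H_0$ there is a set $\cW_0(s,t)$ of at least $\lambda^L/(2Q^2)$ pairwise inequivalent walks from $s$ to $t$ in $H_0$. They have a common length, between $L-\ell$ and $L+3\ell$.
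\end{lemma}
\begin{IEEEproof}
Fix a shortest path in $H_0$ for each ordered pair of vertices. Choose $\bx\in\cL_L$ uniformly, and let $\by=y_1\cdots y_M$ be its full reads, $M=L-\ell+1$. Let $\bu$ be the fixed path from $s$ to the start of $\by$, and $\bv$ the fixed path from the end of $\by$ to $t$.

Put $\pi=C^2\lambda^{-\ell}$. The probability that $y_j$ takes a value prescribed as a function of $x_1,\dots,x_{j-1}$ is at most
\[
\frac{|\cL_{j-1}|\,|\cL_{L-\ell-j+1}|}{|\cL_L|}\leq\pi.
\]
This covers the event $y_i=y_j$ for $i<j$, even when the windows overlap, since that equation determines the letters of $y_j$ one after another. Hence
\[
\Phi\eqdef\sum_{i<j:\ y_i=y_j}\frac1{j-i}
\]
has mean at most $\pi L(1+\ln L)$. We discard $\bx$ in each of the following events:
\begin{itemize}
\item $\Phi>1/2$, which has probability at most $2\pi L(1+\ln L)$;
\item $\by$ contains a separator, which has probability at most $2\pi L$;
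\item $y_1$ or $y_M$ occurs more than once in $\by$, which has probability at most $2\pi L$;
\item $y_M$ occurs in $\bu$, which has probability at most $2\ell\pi\leq\pi L$, as $\bu$ depends only on $x_1,\dots,x_{\ell-1}$.
\end{itemize}
By~\eqref{eq:L}, at least $\lambda^L/2$ sequences remain. At least $\lambda^L/(2Q^2)$ of them share the same $y_1$ and $y_M$, and hence the same $\bu$ and $\bv$. Let $\cW_0(s,t)$ consist of their walks $\bu\by\bv$.

Each remaining $\by$ is conflict-free. Indeed, a factor of length $j$ in which every letter repeats has at least $j/2$ pairs of equal letters, each at distance less than $j$, and this would give $\Phi>1/2$. Applying $\pre_{y_M}$ and then $\suf_{y_1}$ to $\bu\by\bv$ yields $y_2\cdots y_{M-1}$. The walks are therefore inequivalent, by Lemmas~\ref{lem:cut} and~\ref{lem:cf}.
\end{IEEEproof}

Next we grow $H_0$ into $G'$ by an ear decomposition. Any vertex of $G'$ reaches any other in at most $\ell-1$ steps. If $H_{j-1}\neq G'$, take an edge of $G'$ that is not in $H_{j-1}$ but starts at a vertex of $H_{j-1}$, and continue along a shortest path back to $H_{j-1}$. The resulting walk $\be_j$, called an \emph{ear}, has length at most $\ell$. Its edges and inner vertices are distinct and new. Let $H_j$ be the union of $H_{j-1}$ and $\be_j$. Each ear raises $|E|-|V|$ by one, so we reach $H_J=G'$ with
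\begin{equation}
\label{eq:J}
Q\geq J=\beta-2-\big(|E(H_0)|-|V(H_0)|\big)\geq\beta-2-(q-1)C\lambda^{\ell-1}.
\end{equation}

An ear may be attached to earlier ears, so we cannot insist that a marker edge be used only once. Instead, we cut at the first use of an ear's first edge and at the last use of its last edge.

\begin{construction}
\label{con:ears}
Fix $0\leq r\leq J$. For $1\leq j\leq J$ and vertices $s,t$ of $H_j$, define a set $\cW_j(s,t)$ of walks from $s$ to $t$ in $H_j$ as follows. Let $\be_j$ run from $u$ to $v$.
\begin{itemize}
\item If $s$ is an inner vertex of $\be_j$, let $\be'$ be the part of $\be_j$ from $s$ to $v$, and let $s'=v$. Otherwise let $\be'$ be empty and $s'=s$.
\item If $t$ is an inner vertex of $\be_j$, let $\be''$ be the part of $\be_j$ from $u$ to $t$, and let $t'=u$. Otherwise let $\be''$ be empty and $t'=t$.
\end{itemize}
With concatenation extended to sets, put
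\[
\cW_j(s,t)\eqdef
\begin{cases}
\be'\,\cW_{j-1}(s',u)\,\be_j\,\cW_{j-1}(v,t')\,\be''&\text{if }j\leq r,\\
\be'\,\cW_{j-1}(s',t')\,\be''&\text{if }j>r.
\end{cases}
\]
Let $\cB$ consist of the sequences whose full reads are $\sigma\bw\sigma'$, with $\bw\in\cW_J\big((q-1)^{\ell-1},(q-2)^{\ell-1}\big)$.
\end{construction}

\begin{theorem}
\label{th:ears}
Under the assumptions of Lemma~\ref{lem:leaf}, the set $\cB$ of Construction~\ref{con:ears} is a block family. Its size is at least $\big(\lambda^L/(2Q^2)\big)^{2^r}$, and its length is between $2^r(L-\ell)$ and $2^r(L+6\ell)+3\ell Q$.
\end{theorem}
\begin{IEEEproof}
Let $a$ and $b$ be the first and last edges of $\be_j$. Neither is in $H_{j-1}$. The walk $\be'$ avoids $a$, and it is empty or ends in $b$. The walk $\be''$ avoids $b$, and it is empty or starts with $a$. So for a member of $\cW_j(s,t)$, the map $\suf_b\circ\pre_a$ returns its first constituent from level $j-1$, and $\pre_a\circ\suf_b$ returns its last. By Lemma~\ref{lem:cut} and induction, different choices of constituents give inequivalent walks. This proves the claim on the size.

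The walks in each set $\cW_j(s,t)$ have a common length. A step with $j\leq r$ adds at most $3\ell$ edges to two constituents, so the length at level $r$ lies between $2^r(L-\ell)$ and $2^r(L+6\ell)$. Each later step adds at most $2\ell$ edges, and a member of $\cB$ has $\ell+1$ more letters than its interior.
\end{IEEEproof}

\begin{example}
Take $q=4$, $\ell=9$, $\lambda=3.993$, $k=4$ and $L=5000$. Then $C<1.0084$, the left side of~\eqref{eq:L} is below $0.48$, and~\eqref{eq:J} gives $J>1000$. Choose $r=1000$. Since $\log_4(\lambda^L/(2Q^2))>4975$ and $L+6\ell=5054$, Theorem~\ref{th:ears} and Lemma~\ref{lem:outer} give
\[
\liminf_{n\to\infty}R_{\cM}(n,9,2^{1000})>0.98.
\]
\end{example}

\begin{IEEEproof}[Proof of the lower bound on the rate in Theorem~\ref{th:main}]
Fix $0<\epsilon<1$ and write $\Delta=\Delta(h)$. Implied constants may depend on $\epsilon$. If $(1+\epsilon)\Delta\geq1-\epsilon$, then trivially $1-R_{\cM}\leq\frac{1+\epsilon}{1-\epsilon}\Delta$. So assume $(1+\epsilon)\Delta<1-\epsilon$, which implies $\beta-h\geq\beta^\epsilon$. Set
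\[
\mu=(1+\epsilon)\Delta\ln q,\qquad\lambda=qe^{-\mu}\geq q^\epsilon,\qquad k=\max\big(0,\lceil\log_q(1/\mu)\rceil\big).
\]
As $q^{-k}\leq\mu$, we have $C\leq e^{\mu k}(1+\frac{\mu}{\lambda-1})\leq e^{\mu(k+O(1))}=O(1)$.

We first check that $J\geq h$. From $\mu Q\geq h\ln q/\ln h$ and $h\leq Q$ we get $\ell-k\geq(1-o(1))\log_qh$. Put $\tau=h/\beta$. For large $\ell$,
\[
(q-1)C\lambda^{\ell-1}\leq\beta e^{-\mu(\ell-k-O(1))}\leq\beta(1-\tau)^{1+\epsilon/2}\leq\beta(1-\tau)\Big(1-\frac{\epsilon\tau}2\Big).
\]
By~\eqref{eq:J}, $J\geq h-2+\frac\epsilon2h(1-\tau)$. This is at least $h$, because $h(1-\tau)\geq\frac12\min(h,\beta-h)\to\infty$.

Let $L_0=\eta\lambda^\ell/\ell$, where the constant $\eta>0$ is small enough for~\eqref{eq:L} to hold for all $L\leq2L_0$. With $B$ as in~\eqref{eq:B}, choose the integer $r$ so that $L_0\leq B/2^r<2L_0$, and put $L=\lfloor B/2^r\rfloor-7\ell$. For large $\ell$ we have $L\geq2\ell$ and $r\leq h\leq J$. Also $2^r\geq3Q$, since $h\geq\ell^3$. The block family of Theorem~\ref{th:ears} then has length between $B/2$ and $B$. Hence
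\[
R_{\cM}\geq\frac{2^r}{B}\big(L\log_q\lambda-2\ell-1\big)\geq\log_q\lambda-O\Big(\frac{\ell}{L_0}\Big)=1-(1+\epsilon)\Delta-O(\ell^2\lambda^{-\ell}).
\]
If $\mu\ell\leq1$, the last term is $O(\ell^2/Q)$, which is $o(\Delta)$ by~\eqref{eq:delta}. If $\mu\ell>1$, then $\Delta=\Omega(1/\ell)$ and the last term is $O(\ell^2q^{-\epsilon\ell})=o(\Delta)$. Since $\epsilon$ was arbitrary, the proof is complete.
\end{IEEEproof}

\begin{corollary}
Let $K=\infty$. If $\ell^3\leq\log_2n=o(q^\ell)$, then the optimal redundancy is
\[
(1+o(1))\,\frac{n\log_2n}{(q-1)q^{\ell-1}\ln\ln n}.
\]
For fixed $\epsilon>0$, the optimal rate tends to $1$ if $\ell^3\leq\log_2n\leq(1-\epsilon)\beta$. It tends to $0$ if $\log_2n\geq\beta$.
\end{corollary}

\section{Correcting Duplications in $\ell$-Read Vectors}
\label{sec:comp}

We now consider compositions, so $Q=\binom{\ell+q-1}{q-1}$. With $\ell$-mers, the number of available doublings was a fraction $1-1/q$ of the number of reads. Here almost every read gives one.

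\begin{theorem}
\label{th:comp}
Fix $q\geq3$ and $\epsilon>0$.
\begin{enumerate}
\item If $h\geq Q+3\log_2Q$, then $R_{\cR}(n,\ell,K)=o(1)$.
\item If $2\log_2\ell\leq h\leq(1-\epsilon)Q$, then $R_{\cR}(n,\ell,K)\geq\frac12\log_q\lfloor q^2/4\rfloor-o(1)$.
\end{enumerate}
\end{theorem}

For $q=4$ and $K=\infty$, the critical window length is thus $(1+o(1))(6\log_2n)^{1/3}$.

\begin{IEEEproof}[Proof of Part 1]
Let $F_d$ be the number of classes of sequences of full reads that have at most $d$ distinct letters. Then $F_0=1$, and Lemma~\ref{lem:gr} gives $F_d\leq1+Q^2F_{d-1}^2$. Hence $2Q^2F_d\leq(2Q^2F_{d-1})^2$, and $N(L)\leq F_Q\leq(2Q^2)^{2^Q}$ for every $L$. Corollary~\ref{cor:upper} with $L=\lfloor2^QQ/8\rfloor$ bounds the rate by $O(\log Q/Q)$.
\end{IEEEproof}

For Part 2, take $B$ as in~\eqref{eq:B}, choose the integer $r\geq0$ with $\ell^{7/6}\leq B/2^r<2\ell^{7/6}$, and put
\[
t=\lfloor B/(2^r\ell)\rfloor-4,\qquad\delta=\lceil\ell^{2/3}\rceil,\qquad d=\delta t.
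\]
Then $t=\Theta(\ell^{1/6})$, $d=o(\ell)$, and $r\leq h$ for large $\ell$. Call the letters below $\lfloor q/2\rfloor$ \emph{low} and the others \emph{high}. Since $q\geq3$, the letter $0$ is low, while $q-2$ and $q-1$ are high. We use three statistics of a composition or a sequence. Its \emph{weight} is the number of non-zero letters, $\phi$ is the number of high letters, and $\psi$ is the number of letters $q-1$ minus the number of letters $q-2$.

\begin{definition}
A \emph{payload} is a sequence $\by_1\bz_1\by_2\bz_2\cdots\by_t\bz_t$ of length $t\ell$ with the following structure. The \emph{counter} $\bz_i$ consists of $\delta i$ letters $q-1$ followed by $d-\delta i$ letters $q-2$. The sequence $\by_i$ has length $\ell-d$, and its letters are high for odd $i$ and low for even $i$. Every factor of every $\by_i$ has $|\psi|<\delta$. Finally, $\by_1$ is one fixed sequence, common to all payloads.
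\end{definition}

By Hoeffding's inequality, a uniformly random sequence of high letters violates the condition on $\psi$ with probability at most $2\ell^2e^{-\delta^2/(2\ell)}=o(1)$. The number of payloads is therefore at least
\begin{equation}
\label{eq:payloads}
\lfloor q^2/4\rfloor^{(1/2-o(1))t\ell}.
\end{equation}

\begin{lemma}
\label{lem:payload}
Among the full reads of a payload, the first read $b=c(\by_1\bz_1)$ occurs only once. Each read whose window ends in one of $\by_2,\dots,\by_t$ differs from all earlier reads.
\end{lemma}
\begin{IEEEproof}
Every window inside the payload contains $d$ counter letters. Their contribution to $\psi$ never decreases as the window advances, and it equals $\psi_i\eqdef2\delta i-d$ while the window ends in $\by_{i+1}$. The other high letters of the window form a factor of a single $\by_j$, so they contribute less than $\delta$ in absolute value.

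Consider a window ending in $\by_{i+1}$. It has $\psi>\psi_i-\delta$. Windows ending in $\by_i$ or earlier have $\psi<\psi_{i-1}+\delta=\psi_i-\delta$. The remaining earlier windows differ from it in $\phi$, since $\phi$ is constant while the end of the window passes through $\bz_i$, and then changes by one in a fixed direction with each letter of $\by_{i+1}$.

The read $b$ has no low letter, and $\psi(b)<\psi_1+\delta$. Windows ending in $\by_2\bz_2$ contain a low letter, and all later windows have $\psi>\psi_2-\delta=\psi_1+\delta$.
\end{IEEEproof}

A \emph{marker} is a full read with $|\psi|>2d$ that is not a separator. A full read is determined by $\psi$ and the multiplicities of $0,\dots,q-3$. So at most $(4d+1)(\ell+1)^{q-2}+2=o(Q)$ full reads are not markers.

For a marker or separator $c$, let $\bmm(c)\in\Z_q^\ell$ be the non-increasing sequence with composition $c$. The full reads of $0^\ell\bmm(c)0^\ell$ consist of an \emph{ascent}, a run of the read $c$, and a \emph{descent}. The ascent contains only reads of smaller weight than $c$, with one distinct read of each such weight. The same is true of the descent.

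\begin{construction}
\label{con:comp}
List the markers in order of non-increasing weight. Put $c_0=\sigma$ and $c_{2^r}=\sigma'$, and choose $c_1,\dots,c_{2^r-1}$ by repeatedly bisecting $[0,2^r]$. The midpoint of an interval $[i,j]$ receives the first marker in the list that
\begin{itemize}
\item comes after the markers at the midpoints of all intervals enclosing $[i,j]$, and
\item lies neither on the descent from $c_i$ nor on the ascent to $c_j$.
\end{itemize}
Let $\cB$ consist of all sequences
\[
\bmm(c_0)\,0^\ell\,\bx_1\,0^\ell\,\bmm(c_1)\,0^\ell\,\bx_2\,0^\ell\cdots0^\ell\,\bx_{2^r}\,0^\ell\,\bmm(c_{2^r}),
\]
where $\bx_1,\dots,\bx_{2^r}$ are payloads.
\end{construction}

\begin{IEEEproof}[Proof of Part 2 of Theorem~\ref{th:comp}]
We first show that the list is not exhausted. Follow one chain of nested intervals, and consider the first step at which a marker of weight $w$ is passed over. All markers chosen from that step on have weight at most $w$, so their ascents and descents contain no read of weight $w$. Thus only the two endpoints present at that step can block markers of weight $w$, and each blocks at most one. The chain therefore uses or passes over at most $r+2\ell$ markers. As $r\leq(1-\epsilon)Q$ and $\ell=o(Q)$, there are enough.

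Next we show that $\cB$ is a block family. Every window that meets a payload has $|\psi|<d+\delta\leq2d$, so its read is neither a marker nor a separator. Ascents and descents have weight below $\ell$. Hence the interior contains no separator.

For an interval $[i,j]$ of the bisection, let $\bw_{i,j}$ be the sequence of reads strictly between the run of $c_i$ and the run of $c_j$. Let $k$ be the midpoint. The read $c_k$ is not on the descent from $c_i$ or the ascent to $c_j$. The other markers placed inside $[i,j]$ come later in the list, so they differ from $c_k$, and their ascents and descents have smaller weight than $c_k$. Thus $c_k$ occurs in $\bw_{i,j}$ only in its own run, and
\[
\pre_{c_k}(\bw_{i,j})=\bw_{i,k},\qquad\suf_{c_k}(\bw_{i,j})=\bw_{k,j}.
\]
By Lemma~\ref{lem:cut}, the class of the interior $\bw_{0,2^r}$ determines the class of every $\bw_{i-1,i}$.

It remains to recover $\bx_i$ from the class of $\bw_{i-1,i}$. The read $b$ has weight $\ell$, while every read of $\bw_{i-1,i}$ whose window is not inside $\bx_i$ has smaller weight. By Lemma~\ref{lem:payload}, $b$ occurs once, so $\suf_b(\bw_{i-1,i})$ begins with the remaining full reads of $\bx_i$. Two distinct payloads first differ at a letter of some $\by_j$ with $j\geq2$. Their reads agree before the window ending at that letter. At that window the reads differ, and both are new by Lemma~\ref{lem:payload}. The two orders of first appearance are then different, so the two sequences are inequivalent.

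Finally, the length of $\cB$ is $2^r(t+3)\ell+\ell$, which lies between $B/2$ and $B$. Since $B\leq2^r(t+5)\ell$, the bound~\eqref{eq:payloads} gives $\frac1B\log_q|\cB|\geq\frac12\log_q\lfloor q^2/4\rfloor-o(1)$.
\end{IEEEproof}

\begin{remark}
\label{rem:binary}
The assumption $q\geq3$ is necessary. For $q=2$, the full reads are integers in $\{0,\dots,\ell\}$, and consecutive ones differ by at most $1$. Two such sequences are equivalent whenever they have the same orders of first and of last appearance. To see this, let their frames be $(\bp_i,a,b,\bs_i)$. The prefixes $\bp_1,\bp_2$ have the same order of first appearance. If they are non-empty, both finish at the end of their range next to $a$, which forces the same monotone order of last appearance. So $\bp_1\sim\bp_2$ by induction on the number of letters. Likewise $\bs_1\sim\bs_2$, and Lemma~\ref{lem:gr} applies. Each order is described by one integer and at most $\ell$ choices of direction, so $N(L)=2^{O(\ell)}$. Corollary~\ref{cor:upper} with $L=\ell^2$ gives $R_{\cR}=O(1/\ell)$ as soon as $\min(n,K)\geq\ell^4$.
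\end{remark}

\section{Conclusion}
\label{sec:conc}

A short window is enough to undo a very large amount of backtracking. With $\ell$-mer reads, the logarithm of the longest correctable slip is asymptotic to the number of independent cycles in the de Bruijn graph, and one formula gives the optimal redundancy from $h=\ell^3$ up to the point where the rate vanishes. With composition reads over at least three letters, the number of compositions plays the same role.

Several questions are left open. We do not know the exact rate below the threshold in Theorem~\ref{th:comp}, nor the asymptotic redundancy of the $\ell$-mer channel for $h<\ell^3$. Lemma~\ref{lem:leaf} is probabilistic, and an efficient encoder for its walks would make Construction~\ref{con:ears} explicit. Finally, our markers rely on noiseless reads, and it would be useful to know how the thresholds move when a few reads are substituted or skipped.

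\end{document}
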